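\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbf R}\newcommand{\C}{\mathbf C}\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbb P}\newcommand{\FF}{\mathbb F}
\newcommand{\GKS}{\mathcal{GKS}}\newcommand{\gE}{\mathfrak E}
\newcommand{\Ox}{\mathcal O_\xi}\newcommand{\Lxi}{\widehat\Lambda_\xi}
\newcommand{\Nov}{\widetilde{\mathcal C}_*}
\newcommand{\cmm}{C_*^\Delta(\widetilde M)}
\newcommand{\ind}{\operatorname{ind}}\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Convergent Novikov complexes]{Simple homotopy type of the Novikov complex
over convergent series for $C^\infty$-dense gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

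\begin{abstract}
Pajitnov proved that for a $C^0$-generic gradient of a circle-valued Morse map the
Novikov complex is defined over rational functions, and is equivalent to the
simplicial complex with torsion equal to the Lefschetz zeta-function. We obtain
such a theorem for a $C^\infty$-dense set of gradients of any Morse form, with
convergent series in place of rational functions. For these gradients the unsigned
numbers of connecting and closed orbits, and the volumes of the invariant
manifolds, grow at most exponentially. This proves a conjecture of Burghelea and
Haller. We also construct a $C^1$-open set of gradients in which an incidence
coefficient diverges $C^\infty$-generically. Thus Novikov's exponential growth
property is $C^\infty$-dense, but need not hold on an open and dense set in any
$C^r$ topology with $r\ge1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

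\section{Introduction and statement of results}

Subsection \ref{su:intro} describes the problem. The two subsections after it fix
the notation, and the results are stated in Subsection \ref{su:stat}.

\subsection{Introduction}\label{su:intro}
The boundary operators of the Novikov complex and the zeta-function of a gradient
flow are formal series. Novikov conjectured that the coefficients of the boundary
operators generically grow at most exponentially, and Arnold proposed a version in
which trajectories are counted without signs; see \cite{N,Ar,P1,P2}.

The main theorem of \cite{P3} provides a $C^0$-open-and-dense set of gradients for
which all these series are rational. It also identifies the zeta-function with the
torsion of a chain equivalence defined over the rational functions. The
perturbations used there are small only in $C^0$. The torsion formula was later
proved for all Kupka--Smale gradients \cite{P4,S}, but as an identity of formal
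series. To our knowledge, convergence has been known only for a $C^0$-dense set of
gradients. Burghelea and Haller conjectured that their exponential growth condition
is $C^1$-dense \cite[Conjecture 1]{BH}.

We show that a $C^\infty$-small perturbation suffices to make the complex, the
zeta-function and the chain equivalence converge. We also show that in this
topology ``dense'' cannot be replaced by ``open and dense''.

\subsection{Rings and torsion}
Let $G$ be an abelian group, $\xi:G\to\R$ a homomorphism, and $\Lambda=\Z G$. The
Novikov ring $\Lxi$ consists of the sums $\lambda=\sum n_gg$, $n_g\in\Z$, having
finitely many terms in each set $\{\xi\ge c\}$. Call $\lambda$ \emph{negative} if
$\xi<0$ on its support. The ring $\Lambda_{(\xi)}$ of rational functions is
obtained from $\Lambda$ by inverting all $1+\mu$ with $\mu\in\Lambda$ negative. Set
\[
\|\lambda\|_s=\sum|n_g|e^{s\xi(g)},\qquad
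\Ox=\{\lambda\in\Lxi:\ \|\lambda\|_s<\infty\text{ for all large }s\}.
\]
These norms are submultiplicative, so $\Ox$ is a ring. We have
$\Lambda_{(\xi)}\subset\Ox\subset\Lxi$ (see Lemma \ref{l:inv}). For $G=\Z$ and
$\xi\ne0$, it is the ring of integral Laurent series with finite negative part and
positive radius of convergence.

For an equivalence $\phi$ of based complexes over one of these rings,
$\tau(\phi|G)$ denotes its torsion in $K_1/\pm G$, and $\overline\lambda$ denotes
the class of a unit $\lambda$. A two-term complex $C_{i+1}\to C_i$ with matrix $S$
has torsion $(-1)^{i+1}[S]$. This is the sign of \cite[Lemma 6.1]{P3}, and is
opposite to that of \cite{P4,S}.

\subsection{Gradients, Novikov complex and zeta-function}
Let $M$ be a closed connected manifold of dimension $n\ge2$, and let $\omega$ be a
closed Morse $1$-form. A smooth vector field $v$ is an \emph{$\omega$-gradient} if
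$\omega(v)>0$ off the zeros of $\omega$, and each zero $p$ has a chart
$(x,y)\in\R^a\times\R^b$, $a=\ind p$, in which $v=(-x,y)$ and
$\omega=d(|y|^2-|x|^2)$. We write $D(p,v)$ and $D(p,-v)$ for the descending and
ascending manifolds of $p$. On either of them, $F_p$ is the primitive of $\omega$
vanishing at $p$.

As in \cite{P3}, $v$ is \emph{Kupka--Smale} if every $D(p,v)$ is transverse to
every $D(q,-v)$ and all closed orbits are hyperbolic. The set of such gradients is
$\GKS(\omega)$, or $\GKS(f)$ when $\omega=df$ for a map $f:M\to S^1$.

Let $\widetilde M\to M$ be a connected regular covering, with abelian group $G$, on
which $\omega$ becomes exact. Let $\xi:G\to\R$ be the period homomorphism, and
$\cmm$ the $\Lambda$-complex of a smooth triangulation. For $v\in\GKS(\omega)$ the
Novikov complex $\Nov(v)$ is freely generated over $\Lxi$ by the zeros of $\omega$.
Its matrix entries count with signs the lifted $(-v)$-trajectories between zeros of
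adjacent indices. It is \emph{defined over} a subring if these entries lie in that
subring. The zeta-function is
\[
\zeta_L(-v)=\exp\sum_\gamma\frac{\varepsilon(\gamma)}{m(\gamma)}[\gamma].
\]
Here $\gamma$ runs over the closed orbits of $-v$, with index
$\varepsilon(\gamma)$, multiplicity $m(\gamma)$ and class $[\gamma]\in G$.

\begin{defi}
A gradient $v\in\GKS(\omega)$ satisfies \emph{condition $(\gE)$} if there is $C$
such that for every $t\ge1$ each of the following is at most $e^{Ct}$:
\begin{enumerate}
\item[(a)] the number of trajectories $\gamma$ between zeros of adjacent indices
with $|\int_\gamma\omega|\le t$;
\item[(b)] the number of closed orbits $\gamma$ with $|\int_\gamma\omega|\le t$;
\item[(c)] the Riemannian volume of $\{|F_p|\le t\}\subset D(p,\pm v)$, for every
zero $p$.
\end{enumerate}
The set of these gradients is denoted by $\GKS\gE(\omega)$.
\end{defi}

\subsection{Statement of the main theorem}\label{su:stat}

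\begin{main}
For every Morse form $\omega$ the set $\GKS\gE(\omega)\subset\GKS(\omega)$ has the
following properties.
\begin{enumerate}
\item It is $C^\infty$-dense in the set of all $\omega$-gradients. The
approximating fields can be taken equal to the given gradient near the zeros.
\item If $v\in\GKS\gE(\omega)$, then $\Nov(v)$ is defined over $\Ox$, and
$\zeta_L(-v)$ is a unit of $\Ox$.
\item If $v\in\GKS\gE(\omega)$, there is a homotopy equivalence of $\Ox$-complexes
\[
\phi:\Nov(v)\longrightarrow\cmm\otimes_\Lambda\Ox
\qquad\text{with}\qquad\tau(\phi|G)=\overline{\zeta_L(-v)}.
\]
\end{enumerate}
\end{main}

Item (1) implies the Burghelea--Haller conjecture, with $C^\infty$ in place of
$C^1$. Indeed, their vector fields are the negatives of our gradients
\cite[\S1.2]{BH}. Their growth condition asks for an exponential bound on the
volume of the intrinsic ball of radius $t$ about $p$ in $D(p,v)$. This follows from
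(c), because $F_p$ is Lipschitz.

The second result limits what can be true in topologies finer than $C^0$.

\begin{theo}\label{t:ex}
There are a Morse map $f:S^3\times S^1\to S^1$, critical points $p,q$ of indices
$3,2$, and a nonempty $C^1$-open set $\mathcal U$ of $f$-gradients with the
following property. Write $\sum n_k(p,q;v)t^k$ for the incidence coefficient. For
every sequence $(b_k)$ of positive numbers, the gradients satisfying
\[
|n_k(p,q;v)|>b_k\quad\text{for infinitely many }k
\]
form a dense $G_\delta$ subset of $\mathcal U\cap\GKS(f)$ in the $C^\infty$
topology.
\end{theo}

Take $b_k=k!$. Then every $C^r$-open-and-dense subset of $\GKS(f)$,
$1\le r\le\infty$, contains a gradient whose complex is not defined over $\Ox$, let
alone over $\Lambda_{(\xi)}$. So the main theorem of \cite{P3} becomes false if
$C^0$ is simply replaced by $C^r$. Moreover, the $C^0$-open set constructed there
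misses $\mathcal U$. We do not decide whether rationality is $C^1$-dense, and we do
not treat Novikov's conjecture for real-analytic data.

\subsection{Contents of the paper and remarks on earlier work}
Section \ref{s:mn} encodes the flow in a partially defined return map. Section
\ref{s:gp} shows that a semialgebraic map becomes Kupka--Smale after composition
with a generic projective transformation. Section \ref{s:E} approximates the return
map by semialgebraic maps of increasing smoothness, with growth bounds that survive
in the limit. Theorem \ref{t:ex} is proved in Section \ref{s:ex}. Sections
\ref{s:alg} and \ref{s:proof} finish the proof of the main theorem.

The relation between torsion and closed orbits in the presence of critical points
is due to Hutchings and Lee \cite{HL} and Pajitnov \cite{P3}. We use Sch\"utz's form
of it \cite{S} and do not reprove it. Exponential bounds for unsigned counts of
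trajectories and for volumes were obtained on $C^0$-dense sets in \cite{P2} and
\cite{BH}.

Counting orbits by algebraic approximation is the method of Artin and Mazur
\cite{AM}. Kaloshin \cite{K1} added hyperbolicity of all periodic points, for
diffeomorphisms of finite smoothness. Composing with a strongly hyperbolic
projective transformation is a device from complex dynamics, used by Vigny \cite{V}
to prove generic algebraic stability. The averaging in Section \ref{s:proof} follows
Arnold \cite{Ar}. Section \ref{s:ex} combines a blender of Bonatti and D\'\i az
\cite{BD} with the idea of Gonchenko, Shilnikov and Turaev \cite{GST} of trading two
tangencies for one of higher order. Kaloshin \cite{K2} used that idea to obtain
generic superexponential growth of periodic points.

\section{Morse--Novikov theory: recollections}\label{s:mn}

\subsection{Reduction to circle-valued maps}\label{su:red}
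Let $v$ be an $\omega$-gradient. Add to $\omega$ a small closed form, vanishing near
the zeros, that makes its class rational. A positive multiple of the sum is $df$ for
a Morse map $f:M\to\R/\Z$, and $v$ is an $f$-gradient. Any field $w$ that is
$C^0$-close to $v$, and equals $v$ on a fixed neighborhood of the zeros, is a
gradient of both forms. The functions $\omega(w)$ and $df(w)$ are then bounded by
constant multiples of each other.

\subsection{The return map}\label{su:ret}
Choose a nonempty finite set $\Sigma\subset\R/\Z$ containing the critical values,
and a small $\epsilon>0$. Put $V=f^{-1}(\Sigma+\epsilon^2)$. Rescale the Morse
charts so that $f=f(p)+\epsilon^2(|y|^2-|x|^2)$. In such a chart the quantities
\[
u=x/|x|,\qquad w=y/|y|,\qquad\rho=|x||y|
\]
are constant on trajectories, and $(w,\rho u)$ are smooth coordinates on the level
$|y|^2-|x|^2=1$. They give an embedding $\alpha_p:S^{b-1}\times D^a\to V$; all
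discs here are closed of radius $4$. The coordinates $(u,\rho w)$ on the level
$|y|^2-|x|^2=-1$, carried down to the next level of $V$, give an embedding
$\beta_p:S^{a-1}\times D^b\to V$. The $\alpha_p$ have disjoint images, and so do the
$\beta_p$.

Set $S_p^+=\alpha_p(S^{b-1}\times0)$, $S^+=\bigcup S_p^+$ and
$S_0^-=\bigcup\beta_p(S^{a-1}\times0)$. The first return map of $-v$ is a
diffeomorphism $R_0:V\setminus S^+\to V\setminus S_0^-$, and
\begin{equation}\label{f:flip}
R_0\,\alpha_p(w,\rho u)=\beta_p(u,\rho w),\qquad0<\rho\le4.
\end{equation}
We extend $\rho$ to $V$ by the value $4$ outside the images of the $\alpha_p$.

Let $g$ be a diffeomorphism of $V$ near the identity. Insert a small isotopy from
the identity to $g$ into a collar just above $V$; this is the addition of a
horizontal component \cite[\S2.1]{P3}. We obtain an $f$-gradient $v_g$ with return
map $gR_0$. Its ascending spheres in $V$ are $S^+$, and its descending spheres are
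$g(S_0^-)$. Moreover $v_g\to v$ in $C^\infty$ as $g\to\mathrm{id}$ in $C^\infty$.

\subsection{The formal torsion formula}
The following is \cite[Theorem 1.1]{S}, pushed forward to the abelian group $G$ and
written with our sign convention.

\begin{theo}[Sch\"utz]\label{t:S}
Let $v\in\GKS(\omega)$. Take a smooth triangulation whose simplices are transverse
to all $D(p,-v)$. For a $k$-simplex $\sigma$ and a zero $p$ of index $k$, let
$[\sigma:p]\in\Lxi$ be the equivariant intersection number of lifts of $\sigma$ and
$D(p,-v)$. Then $\sigma\mapsto\sum_p[\sigma:p]\,p$ is a chain homotopy equivalence
$\cmm\otimes\Lxi\to\Nov(v)$. Its homotopy inverse has torsion
$\overline{\zeta_L(-v)}$ in $K_1(\Lxi)/\pm G$.
\end{theo}

\section{General position for all iterates}\label{s:gp}

In this section \emph{generic} means outside a proper Zariski closed subset of
$GL(N+1,\C)$. We use Kleiman's theorem \cite{Kl}: in a homogeneous space of a
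connected complex algebraic group, a generic translate of one subvariety meets
another in the expected dimension. The intersection is empty if this dimension is
negative, and is transverse if both subvarieties are smooth.

\subsection{Chains}
Let $Q$ be either $\PP=\C P^N$, or its projectivized cotangent bundle
$\FF=\{(x,\nu)\in\PP\times\PP^*:\nu(x)=0\}$. Put $m=\dim Q$. Let
$\Gamma_1,\dots,\Gamma_k\subset Q\times Q$ be Zariski closed, and let
$A\in GL(N+1,\C)$. An \emph{$A$-chain} is a sequence $x_0,\dots,x_k\in Q$ whose
\emph{links} $(Ax_{j-1},x_j)$ lie in $\Gamma_j$. It is \emph{closed} if $x_k=x_0$.
Put $d=\sum_j(m-\dim\Gamma_j)$.

\begin{lemm}\label{l:chain}
If $d>m$, a generic $A$ has no chains. If $d>0$, a generic $A$ has no closed chains.
\end{lemm}

\begin{proof}
Since $Q$ is projective, the matrices having a chain, or a closed chain, form a
Zariski closed set. So it suffices to find one matrix without one. We may replace
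all $\Gamma_j$ by $(g\times h)\Gamma_j$, because $A$-chains for the translates
correspond to $g^{-1}Ah$-chains for the original sets. Put
\[
D_s=\operatorname{diag}(s^{-3^0},s^{-3^1},\dots,s^{-3^N}),\qquad s\to+\infty.
\]
We claim that there are Zariski closed sets $Q_i,Q^i\subset Q$, $0\le i\le m$, with
$\dim Q_i\le i$ and $\dim Q^i\le m-i$, such that every limit of pairs
$(x_s,D_sx_s)$ lies in some $Q^i\times Q_i$.

For $Q=\PP$, let $(x,y)$ be such a limit, and let $i$ be the index of the first
nonzero coordinate of $x$. Then the coordinates of $y$ of index $>i$ vanish. So we
take the coordinate subspaces $\PP^i$ spanned by $e_i,\dots,e_N$ and $\PP_i$ spanned
by $e_0,\dots,e_i$.

For $Q=\FF$, let $((x,\nu),(y,\eta))$ be a limit. Let $a$ index the first nonzero
coordinate of $x$, and $b$ the last nonzero coordinate of $\nu$. Then $a\ne b$,
since $\nu(x)=0$. The two flags lie respectively in
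\[
\FF\cap\{x\in\PP^a,\ \nu_j=0\text{ for }j>b\},\qquad
\FF\cap\{y\in\PP_a,\ \eta_j=0\text{ for }j<b\}.
\]
Without the incidence equation these sets have dimensions $N-a+b$ and $N+a-b$. The
equation is nontrivial on the first if $a<b$, and on the second if $a>b$. So their
dimensions add up to $2N-1=m$. Grouping the pairs by dimension proves the claim.

By Kleiman's theorem we may assume that $\Gamma_j$ meets $Q_i\times Q^{i'}$ only if
$i'\le i-(m-\dim\Gamma_j)$. Suppose $D_s$ has chains for arbitrarily large $s$.
Pass to a subsequence along which each $(x_j,D_sx_j)$ converges to a point of some
$Q^{i_j}\times Q_{i_j}$. Then $i_k\le i_0-d$, whence $d\le m$. For closed chains we
can take $i_k=i_0$, whence $d\le0$.
\end{proof}

\subsection{Multipliers of closed chains}
Let $\Gamma\subset\PP\times\PP$ be Zariski closed of dimension $N$. Assume that its
$N$-dimensional components dominate the first factor. Let $\Gamma^\circ$ be the
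Zariski open subset on which the first projection is \'etale, so that $\Gamma$ is
locally a graph there. Then $\dim(\Gamma\setminus\Gamma^\circ)<N$. A closed chain
with all links in $\Gamma^\circ$ has a \emph{monodromy} $L$, the differential of
the resulting local return map.

\begin{lemm}\label{l:mult}
Fix $k\ge1$ and take all $\Gamma_j=\Gamma$. For generic $A$, every closed chain has
its links in $\Gamma^\circ$, and no two eigenvalues of its monodromy, equal or not,
have product $1$.
\end{lemm}

\begin{proof}
The eigenvalue condition reads $\det(L\otimes L-1)\ne0$. So the pairs consisting of
a matrix and a closed chain violating the conclusion form a Zariski closed set.
Again it suffices to find one good matrix, and we may translate $\Gamma$. Arrange
that $\Gamma$ misses $\PP_i\times\PP^{i'}$ for $i'>i$, and meets each
$\PP_i\times\PP^i$ transversely in a finite subset $I_i$ of $\Gamma^\circ$. Both
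components of a point of $I_i$ then have nonzero $i$-th coordinate.

By the preceding proof, for large $s$ all links of a closed $D_s$-chain are close to
$I_i$, for one value of $i$. Use the $i$-th affine chart $\C^N=E'\oplus E''$, with
$E'\subset\PP_i$ and $E''\subset\PP^i$. In this chart $D_s$ is linear of norm at
most $s^{3^i}$. It expands $E'$ by at least $s^2$, and has norm at most
$s^{-2\cdot3^i}$ on $E''$.

The monodromy is conjugate to a product of $k$ matrices $D_sJ_j$. By
transversality, the $J_j$ and the inverses of their $E'\to E'$ blocks are bounded
independently of $s$. So there are $\kappa,c>0$ such that $|(J_jz)'|\ge c|z|$ on the
cone $|z''|\le\kappa|z'|$. For large $s$, each $D_sJ_j$ therefore preserves this cone
and expands its vectors.

Follow an eigenvector with eigenvalue $\mu\ne0$ around the chain. If it ever enters
the cone, then $|\mu|>1$. Otherwise $|z|\le(1+1/\kappa)|z''|$ at every step, which
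gives $|\mu|\le(Cs^{-2\cdot3^i})^k$. All eigenvalues satisfy
$|\mu|\le(Cs^{3^i})^k$. Hence for large $s$ a product of two eigenvalues has modulus
either greater than $1$ or less than $1$.
\end{proof}

\subsection{Semialgebraic return maps}
We refer to \cite{BCR} for semialgebraic geometry. \emph{Nash} means semialgebraic
and $C^\infty$. Let $V\subset\R^N$ be a compact Nash submanifold, and $\pi$ the Nash
retraction of a tubular neighborhood onto $V$. A real matrix $A$ near $1$ acts
projectively, and $g_A=\pi\circ A|V$ is a diffeomorphism of $V$.

\begin{prop}\label{p:gp}
Let $S^\pm\subset V$ be finite disjoint unions of compact Nash submanifolds. Let
$R:V\setminus S^+\to V\setminus S^-$ be a semialgebraic $C^1$ diffeomorphism. Let
$H\subset V\setminus S^+$ be semialgebraic with $\dim H<\dim V$. For almost every
real $A$ near $1$, the map $T=g_AR$ has the following properties for all $k\ge0$.
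\begin{enumerate}
\item[$(\mathrm T_k)$] The map $T^kg_A|S^-$ is transverse to $S^+$ wherever it is
defined. If $k\ge1$, all fixed points of $T^k$ are hyperbolic.
\item[$(\mathrm H_k)$] If all pairs $(z_j,z_{j+1})$, $0\le j<k$, lie in the closure
of the graph of $T$, then $z_j\in H$ for at most $N$ indices $j<k$.
\end{enumerate}
\end{prop}

\begin{proof}
The real points of a proper Zariski closed set have measure zero. So it suffices to
prove each assertion for fixed $k$ and generic $A$. Recall that the complex Zariski
closure of a semialgebraic set of dimension $e$ has complex dimension $e$.

Put $\Phi=R\pi$. Let $\Gamma\subset\PP\times\PP$ be the Zariski closure of its
graph, and $\Gamma_H$ that of its graph over $\pi^{-1}H$. Then $\Gamma$ is as in
Lemma \ref{l:mult}, and $\dim\Gamma_H<N$. For a sequence as in $(\mathrm H_k)$, the
points $x_j=g_A^{-1}z_j$ form an $A$-chain in $\Gamma$. The link
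$(Ax_j,x_{j+1})$ lies in $\Gamma_H$ whenever $z_j\in H$. So Lemma \ref{l:chain}
gives $(\mathrm H_k)$.

A periodic orbit gives a closed chain. If its links lie in $\Gamma^\circ$, its
monodromy is $d(\Phi A)^k$, whose nonzero eigenvalues are those of $dT^k$. An
eigenvalue of modulus $1$ would satisfy $\mu\bar\mu=1$. Lemma \ref{l:mult} excludes
this.

For transversality we work in $\FF$. Let $X,Y\subset\FF$ be the Zariski closures of
the projectivized conormal bundles, in $\R^N$, of $S^-$ and $\pi^{-1}S^+$. Each has
dimension at most $N-1$. Let $\widetilde\Gamma\subset\FF\times\FF$ be the Zariski
closure of
\[
\big\{\big((y,[\Phi^*\nu]),(\Phi y,[\nu])\big):\
\nu\in T^*_{\Phi y}\R^N,\ \Phi^*\nu\ne0\big\}.
\]
Its dimension is at most $2N-1=\dim\FF$.

Suppose transversality fails at $x_0\in S^-$, and put $x_{j+1}=\Phi Ax_j$. Some
nonzero covector on $V$ at $\pi Ax_k$ annihilates both the tangent space of $S^+$
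and the image of $T_{x_0}S^-$. Pull it back by $\pi$, and then alternately by $A$
and $\Phi$. This gives covectors $\nu_j$ at $x_j$. They are nonzero on $TV$, since
$g_A$ and $R$ are local diffeomorphisms. So the flags $(x_j,[\nu_j])$ form an
$A$-chain in $\widetilde\Gamma$, with $(x_0,[\nu_0])\in X$ and
$A(x_k,[\nu_k])\in Y$. One further link, lying in $Y\times X$, closes this chain.
Since $\dim(Y\times X)<\dim\FF$, Lemma \ref{l:chain} excludes it.
\end{proof}

\section{$C^\infty$-density of condition $(\gE)$}\label{s:E}

\subsection{Size of a semialgebraic set}
Say that $Z\subset\R^e$ has \emph{size at most $c$} if it is a coordinate projection
of a subset of $\R^c$ defined by polynomial equations of degree at most $2$.

The members of a semialgebraic family have uniformly bounded size. To see this,
replace each inequality $P>0$ by an equation $u^2P=1$, express unions by products of
equations, and introduce a variable for each monomial. Size is subadditive under
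intersection, composition of relations, and taking images or preimages under
relations.

\begin{lemm}\label{l:size}
A set $Z$ of size at most $c$ has at most $3^c$ isolated points. If $Z$ lies in a
fixed ball of $\R^e$ and $\dim Z\le d$, then its $d$-dimensional volume is at most
$C3^c$, where $C$ is independent of $Z$ and $c$.
\end{lemm}

\begin{proof}
By Milnor's bound \cite{Mi}, equations of degree at most $2$ in $\R^c$ define a set
with at most $2\cdot3^{c-1}$ components. Projection does not increase this number.
Almost every affine subspace of codimension $d$ meets $Z$ in a finite set, which
also has size at most $c$. Now apply the Cauchy--Crofton formula.
\end{proof}

\subsection{Models of the return map}
We resume the notation of Subsection \ref{su:ret}. By Nash's theorem, $V$ embeds as
a Nash submanifold of some $\R^N$. Approximate the $\alpha_p$ by maps of the form
$\pi\circ(\text{polynomial})$, and change the embedding of $V$ by isotopy extension.
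We may thus assume that the $\alpha_p$ are Nash.

Choose Nash embeddings $\beta'_p$ close to $\beta_p$. Choose also a polynomial map
$P:\R^N\to\R^N$ close to $R_0$ on $\{\rho\ge1/2\}$. Put
$S_p^-=\beta_p'(S^{a-1}\times0)$ and $S^-=\bigcup S_p^-$.

A \emph{cutoff} is a $C^1$ function $\chi$ on $[0,4]$, equal to $0$ on $[0,1]$ and
to $1$ on $[3,4]$. For $z=\alpha_p(w,\rho u)$ with $\rho>0$ set
\[
R_\chi(z)=\pi\big((1-\chi(\rho))\,\beta'_p(u,\rho w)+\chi(\rho)P(z)\big).
\]
Outside the images of the $\alpha_p$ set $R_\chi=\pi P$. By \eqref{f:flip},
$R_\chi=e_\chi R_0$, where $e_\chi:V\to V$ equals $\beta'_p\beta_p^{-1}$ near
$S_0^-$ and is as smooth as $\chi$. For a parameter $\theta=(\chi,A)$ put
\[
g_\theta=g_Ae_\chi,\qquad T_\theta=g_\theta R_0=g_AR_\chi.
\]

Fix $l\ge1$ and a $C^l$-neighborhood $\mathcal N$ of the identity of $V$, consisting
of diffeomorphisms. Fix a piecewise polynomial $C^l$ cutoff $\chi_l$, of degree
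$2l+1$, with two break points in $(1,3)$. Take the approximations $\beta'_p$ and $P$
close enough. Then $g_\theta\in\mathcal N$ for all $\theta$ in a product
$C^l$-neighborhood $\Theta$ of $(\chi_l,1)$.

If $\chi$ is piecewise polynomial, then $T_\theta$ is semialgebraic and Proposition
\ref{p:gp} applies. Such a cutoff is never $C^\infty$, so we shall have to pass to a
limit.

Write $T=T_\theta$, and consider the manifolds
\[
Z^-_{p,k}=T^kg_A(S_p^-),\qquad Z^+_{p,k}=T^{-k}(S_p^+),
\]
where iterates are taken wherever they are defined. For $Z\subset V$, let
$Z^\sharp$ be the union over all Morse charts of the sets
\[
\{(\rho_1u,\rho_2w):\ \rho_1,\rho_2>0,\ |\rho_1^2-\rho_2^2|\le1,\
\rho_1\rho_2\le4,\ \alpha_q(w,\rho_1\rho_2u)\in Z\}.
\]
This is the track of $Z$ past the critical points. Define
\[
E_k(\theta)=\#\operatorname{Fix}T^k+
\sum_{\ind p=\ind q+1}\#(Z^-_{p,k}\cap S_q^+)+
\sum_{Z=Z^\pm_{p,k}}(\vol Z+\vol Z^\sharp).
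\]
The volumes are taken in dimensions $\dim Z$ and $\dim Z+1$. The first term is
omitted for $k=0$.

\subsection{Stability}

\begin{lemm}\label{l:stab}
Suppose $\theta$ satisfies $(\mathrm T_j)$ for all $j$, and fix $k$. Then every
$\theta'$ sufficiently $C^1$-close to $\theta$ satisfies $(\mathrm T_k)$ and
$E_k(\theta')\le E_k(\theta)+1$.
\end{lemm}

\begin{proof}
Compactify $V\setminus S^+$ to a manifold with boundary $\widehat V$, by allowing
$\rho=0$ in the coordinates $(u,w,\rho)$. The inclusion and $T$ extend to maps
$i,o:\widehat V\to V$, and $o$ depends continuously on $\theta$ in the $C^1$
topology. On the part of the boundary belonging to $q$ we have
$i=\alpha_q(w,0)$ and $o=g_A\beta'_q(u,0)$.

Let $Y\subset S_p^-\times\widehat V^k$ be defined by
\[
g_Ax=i(z_1),\qquad o(z_j)=i(z_{j+1})\quad(1\le j<k).
\]
At a boundary point, $i$ and $o$ depend on separate variables. So on each open face
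this system splits into independent systems. The last has a free end and is
automatically regular. Each of the others describes the connections between two
critical points, and is regular by some $(\mathrm T_j)$. Hence $Y$ is a compact $C^1$
manifold with corners, transverse to all faces. It moves $C^1$-continuously with
$\theta$, preserving faces.

The same argument applies after adding the condition $o(z_k)\in S_q^+$. So
transversality persists.

The index strictly decreases along every connection. Thus, if $\ind p=\ind q+1$, the
enlarged system has no boundary solutions. For the same reason the cyclic system
$o(z_j)=i(z_{j+1})$, $j\in\Z/k$, has none. Both solution sets are compact and
nondegenerate. So they are finite with locally constant cardinality, and
hyperbolicity persists.

The map $o(z_k)$ identifies the interior of $Y$ with $Z^-_{p,k}$. Hence
$\vol Z^-_{p,k}$ is continuous in $\theta$.

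Finally, $(Z^-_{p,k-1})^\sharp$ is parametrized by the interior points of $Y$ for
which $z_k=(u,w,\rho)$ lies in the image of some $\alpha_q$, together with a time
$t$. Here
\[
\rho_1=\sqrt\rho\,e^t,\qquad\rho_2=\sqrt\rho\,e^{-t},\qquad|t|\le C+|\log\rho|.
\]
The Jacobian of this parametrization is bounded. Indeed, a nonzero maximal minor of
$d(u,w,\rho_1,\rho_2)$ involves $d\rho_1$ or $d\rho_2$. If it involves only one of
them, use $|\partial_t\rho_j|=\rho_j\le C$. If it involves both, use
$d\rho_1\wedge d\rho_2=-d\rho\wedge dt$.

So the volume is an integral over $Y$ with integrand at most $C(1+|\log\rho|)$. This
bound is integrable, uniformly for nearby parameters, because $Y$ is transverse to
$\rho=0$. The integrand is upper semicontinuous in $\theta$, since the images of the
$\alpha_q$ are closed. By Fatou's lemma the volume is upper semicontinuous.

The sets $Z^+_{p,k}$ are treated in the same way, with the single end condition
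$o(z_k)\in S_p^+$.
\end{proof}

\subsection{Passage to a smooth cutoff}
Let $\chi$ be a piecewise polynomial $C^s$ cutoff with break points in $(1,3)$. On
the closed $\delta$-interval about each break point, replace $\chi$ by the
polynomial of degree at most $2s+3$ with the same $(s+1)$-jets at the two ends. We
call the result the \emph{$\delta$-smoothing} of $\chi$. It is of class $C^{s+1}$
and has twice as many break points.

The $\delta$-smoothing tends to $\chi$ in $C^s$ as $\delta\to0$. Indeed, subtract
the Taylor polynomial of order $s$ at the break point. The $j$-th derivatives of the
remainder are $O(\delta^{s+1-j})$ for $j\le s+1$. Rescaling the interval shows that
the interpolating polynomial obeys the same bounds.

Each smoothing raises the degree, but only on a set that orbits visit very rarely.
This is the mechanism of the next proof.

\begin{prop}\label{p:lim}
There is $\theta=(\chi,A)\in\Theta$, with $\chi$ of class $C^\infty$, such that
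$(\mathrm T_k)$ holds and $E_k(\theta)\le C^{k+1}$ for all $k$ and some $C$.
\end{prop}

\begin{proof}
\emph{Constants.} Choose positive integers $c_l<c_{l+1}<\cdots$ so that $c_r$ bounds
the size of the graph of $T_{(\chi,A)}$ whenever $(\chi,A)\in\Theta$ and $\chi$ is
piecewise polynomial, of degree at most $2r+1$, with at most $2^{r-l+1}$ break
points. This is possible because these graphs belong to one semialgebraic family.
Put
\[
L_r=2^rNc_r,\qquad k_s=N(c_{l+1}+\dots+c_s),\qquad k_l=0.
\]

\emph{Construction.} We construct parameters $\theta_s=(\chi_s,A_s)$ for $s\ge l$,
with $\chi_s$ piecewise polynomial of class $C^s$. Each will satisfy all
$(\mathrm T_k)$, and all $(\mathrm H_k)$ for
\[
H=\rho^{-1}(\text{break points of }\chi_s).
\]
Proposition \ref{p:gp} provides $\theta_l$ in the interior of
$\Theta_{l-1}:=\Theta$.

Suppose $\theta_s$ is given in the interior of $\Theta_{s-1}$. Choose $\delta_s>0$
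and a closed $C^s$-ball $\Theta_s\subset\Theta_{s-1}$ about $\theta_s$, of radius at
most $2^{-s}$, such that every $\theta\in\Theta_s$ has these two properties.
\begin{enumerate}
\item[(i)] For $k\le k_{s+1}$, condition $(\mathrm T_k)$ holds and
$E_k(\theta)\le E_k(\theta_s)+1$.
\item[(ii)] In any orbit segment of $T_\theta$ in $V\setminus S^+$ with at most
$L_{s+1}$ terms, at most $N$ terms have $\rho$ within $\delta_s$ of a break point of
$\chi_s$.
\end{enumerate}
Lemma \ref{l:stab} gives (i). If (ii) failed for arbitrarily small $\delta_s$ and
$\Theta_s$, a limit of offending segments in $\widehat V$ would contradict some
$(\mathrm H_k)$ for $\theta_s$.

Decrease $\delta_s$ until the $\delta_s$-smoothing $\chi_{s+1}$ of $\chi_s$ has
$(\chi_{s+1},A_s)$ in the interior of $\Theta_s$. By Proposition \ref{p:gp}, a small
change of $A_s$ gives the required $\theta_{s+1}$ in this interior.

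The sequence $\theta_s$ converges in every $C^r$ to a smooth parameter
$\theta\in\bigcap\Theta_s$. By (i), it satisfies all $(\mathrm T_k)$.

\emph{The estimate.} Given $k$, choose $s$ with $k_s\le k\le k_{s+1}$. By (i) it
suffices to bound $E_k(\theta_s)$.

Define the \emph{rank} of $z\in V\setminus S^+$ as the largest $r\in\{l+1,\dots,s\}$
for which $\rho(z)$ is at distance at most $\delta_{r-1}$ from a break point of
$\chi_{r-1}$. If there is no such $r$, the rank is $l$. In a neighborhood of a point
of rank $r$, the map $T_{\theta_s}$ coincides with $T_{[r]}=T_{(\chi_r,A_s)}$, whose
graph has size at most $c_r$.

Let $r_1,\dots,r_k$ be the ranks along an orbit segment of $T_{\theta_s}$. For
$l<r\le s$ we have $\theta_s\in\Theta_{r-1}$. So by (ii) the rank $r$ occurs at most
$N(k/L_r+1)$ times. Therefore
\begin{equation}\label{f:cost}
\sum_{j=1}^kc_{r_j}\le c_lk+\sum_{r=l+1}^s\big(2^{-r}k+Nc_r\big)\le ck,
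\qquad c=c_l+2.
\end{equation}
The $c_r$ are distinct positive integers, so at most $2^{ck}$ sequences of ranks
satisfy \eqref{f:cost}. For each of them, the graph of
$U=T_{[r_k]}\circ\dots\circ T_{[r_1]}$ has size at most $ck$.

Every fixed point counted by $E_k(\theta_s)$ is an isolated fixed point of one such
$U$. Every connection counted is an isolated point of one of the sets
$Ug_{A_s}(S_p^-)\cap S_q^+$. The manifolds $Z^\pm_{p,k}$ are covered by the sets
$Ug_{A_s}(S_p^-)$ and $U^{-1}(S_p^+)$, whose dimensions are no larger. The operation
$\sharp$ increases size by a constant. Lemma \ref{l:size} now gives
$E_k(\theta_s)\le C\,2^{ck}3^{ck}$, with $C$ independent of $s$ and $k$.
\end{proof}

\subsection{Back to the flow}

\begin{theo}\label{t:dense}
Every $\omega$-gradient $v$ is a $C^\infty$-limit of elements of $\GKS\gE(\omega)$
that equal $v$ near the zeros.
\end{theo}

\begin{proof}
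Choose $f$ as in Subsection \ref{su:red}, and $\theta$ as in Proposition
\ref{p:lim}. Put $w=v_{g_\theta}$. By the choice of $l$ and $\mathcal N$, the field
$w$ can be made as $C^\infty$-close to $v$ as we wish. Its return map is $T_\theta$,
so $w$ is Kupka--Smale. A trajectory segment with $|\int\omega|\le t$ crosses $V$ at
most $Ct+1$ times. Hence (a) and (b) of $(\gE)$ follow from the bound on $E_k$.

For (c), let $Z_j$ be the successive traces $Z^-_{p,j}$, or $Z^+_{p,j}$, of the
invariant manifold. Up to a set of measure zero, its part $\{|F_p|\le t\}$ is
covered by a fixed compact disc about $p$ and by the following sets, for
$j\le Ct+2$:
\begin{itemize}
\item the tracks $Z_j^\sharp$;
\item the images of $[-t_0,t_0]\times Z_j$ under the flow, with $t_0$ independent of
$j$;
\item the radial cones over the traces of $Z_j$ in the charts of index $0$ or $n$.
\end{itemize}
The omitted trajectories tend to a zero of some other index, and have measure zero
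by transversality. Each listed set has volume at most
$C(\vol Z_j+\vol Z_j^\sharp)$. This proves (c).
\end{proof}

\section{Generic divergence on a $C^1$-open set}\label{s:ex}

We first obtain fast growth of linking numbers for diffeomorphisms of $S^3$. We then
realize these numbers as incidence coefficients.

\subsection{A diffeomorphism of $S^3$}
Orientation-preserving embeddings of finitely many disjoint balls in $S^3$, with
disjoint images, extend to a diffeomorphism isotopic to the identity. We prescribe
such a diffeomorphism $h_0$ as follows.

For $c\in\{\pm\frac13,\pm\frac23\}$, on the box
$H_c=\{|x-c|\le\frac1{50}\}\times[-2,2]^2$ put
\[
h_0(x,y,z)=\Big(100(x-c),\ \frac y{100}+c,\ \frac{3z+\operatorname{sign}c}4\Big).
\]
On two distant balls $U_1,U_2$ let $h_0$ be linear, with hyperbolic fixed points
$O_1,O_2$. The point $O_1$ has one unstable multiplier and two nonreal stable ones.
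The point $O_2$ has one stable multiplier and two nonreal unstable ones.

An \emph{exit ball} of $O_i$ is a small ball in $h_0(U_i)\setminus U_i$ centered on
the local unstable manifold. An \emph{entry ball} is a small ball in
$U_i\setminus h_0(U_i)$ centered on the local stable manifold. Using disjoint balls
of these kinds, we require the following.
\begin{enumerate}
\item An exit ball of $O_1$ is mapped onto a thin neighborhood of the segment
$\{|x|\le2,\ y=z=0\}$, so that this segment lies in $W^u(O_1)$.
\item A thin neighborhood $U_0$ of the segment $\{x=z=0,\ |y|\le2\}$ is mapped onto
an entry ball of $O_2$, so that this segment lies in $W^s(O_2)$.
\item An exit ball of $O_2$ is mapped onto an entry ball of $O_1$, so that $W^u(O_2)$
and $W^s(O_1)$ meet transversely along an arc $\gamma$.
\item There are a further entry ball $B_1$ of $O_1$, a further exit ball $B_2$ of
$O_2$, and two distant balls $U_\pm$, with
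\[
h_0(U_+\cup B_2)\subset\operatorname{Int}U_+,\qquad
h_0^{-1}(U_-\cup B_1)\subset\operatorname{Int}U_-.
\]
\end{enumerate}
The prescribed domains are disjoint, and so are their images. By (4), an orbit of
any diffeomorphism near $h_0$ meets each $B_i$ at most once.

Choose round circles $X_0\subset\operatorname{Int}B_1$ and
$Y_0\subset\operatorname{Int}B_2$ that cross $W^s_{\rm loc}(O_1)$ and
$W^u_{\rm loc}(O_2)$ respectively, and do so transversely.

\begin{prop}\label{p:link}
Let $(h,X,Y)$ be a smooth triple sufficiently $C^1$-close to $(h_0,X_0,Y_0)$. Let
$r,j\ge1$ and a positive sequence $(b_k)$ be given. Then arbitrarily $C^r$-close to
$h$ there is a smooth $h'$ such that, for some $k\ge j$, the circles $h'^kX$ and $Y$
are disjoint and $|\lk(h'^kX,Y)|>b_k$.
\end{prop}

\begin{proof}
First perturb $h$ so that the multipliers of each $O_i$ are nonresonant, and the
nonreal ones have arguments incommensurable with $\pi$. By Sternberg's theorem
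\cite{St}, $h$ is then $C^\infty$-linearizable near $O_1$ and $O_2$. All later
perturbations are supported away from these points.

A \emph{connection of order $d$} is an orbit along which the curves $W^u(O_1)$ and
$W^s(O_2)$ have regular parametrizations with equal $d$-jets. Order $0$ means simply
that they intersect.

\smallskip
\emph{Step 1. A $C^\infty$-small perturbation creates any finite number of
connections of order $0$.}

Consider arcs of slope at most $1/100$. Call such an arc \emph{vertical} if it is a
graph over $|y|\le1$ with $|x|\le1$ and $|z|\le1/2$. Call it \emph{horizontal} if it
is a graph over $|x|\le1$ with $|y|,|z|\le3/2$. The formula for $h_0$ gives the
following three facts with strict margins, so they also hold for $h$.
\begin{itemize}
\item A vertical arc has two disjoint subarcs whose preimages are vertical arcs in
$\bigcup H_c$. Use the two positive values of $c$ if $z\ge0$ at $y=0$, and the two
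negative ones otherwise.
\item For a horizontal arc $\eta$ and any $c$, the set $h(\eta\cap H_c)$ contains a
horizontal arc $\eta_c$.
\item Let $a\in H_c$ with $|x(ha)|\le1$. Then the distance from $ha$ to $\eta_c$ is
at most $4/5$ of that from $a$ to $\eta$, both measured in planes
$x=\mathrm{const}$.
\end{itemize}

Let $\sigma\subset W^s(O_2)\cap U_0$ be the vertical arc given by (2). By the first
fact, infinitely many points $a\in\sigma$ have all their backward iterates in
$\bigcup H_c$. Choose such a point outside the finitely many connections already
made. Choose a small ball $U\subset U_0$ about $a$ that misses them.

Apply the last $m$ branches of the past of $a$ to the horizontal arc given by (1).
By the other two facts, we obtain points $a_m\in W^u(O_1)$ tending to $a$, whose
backward iterates avoid $U_0$. Precompose $h$ with a small diffeomorphism, supported
in $U$, that sends $a_m$ to $a$. This adds a connection and keeps the old ones.

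\smallskip
\emph{Step 2. A $C^\infty$-small perturbation turns $2K$ connections of order $d$
into $K$ connections of order $d+1$.}

Take two connections and a point $w\in\gamma$. Near $O_2$ use coordinates
$(x,z)\in\R\times\C$ in which $h(x,z)=(\lambda x,\mu z)$, with $0<\lambda<1<|\mu|$.
Let $(x_0,0)$ lie on the first connection. After a small perturbation, the germ of
$W^u(O_1)$ there is
\[
t\mapsto(x_0+t,\varphi(t)),\qquad\varphi(t)=at^{d+1}+O(t^{d+2}),\quad a\ne0.
\]
A backward iterate of the germ of $\gamma$ at $w$ lies in the plane $x=0$ of this
chart. Parametrize it regularly so that its $(d+1)$-jet
$P(\tau)=\sum_{i\le d+1}P_i\tau^i$ has $P_{d+1}\ne0$.

Define $\epsilon_m>0$ by $\epsilon_m^{d+1}|\mu^ma|=|P_{d+1}|$. Since $\arg\mu/\pi$ is
irrational, $\epsilon_m^{d+1}\mu^ma\to P_{d+1}$ along a sequence $m\to\infty$. Add to
$\varphi$ the polynomial
\[
\mu^{-m}\sum_{i\le d}P_i\,(t/\epsilon_m)^i.
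\]
Its coefficients are $O(|\mu|^{-m/(d+1)})$. So this change is made by a
$C^\infty$-small perturbation in a fixed small ball about $(x_0,0)$. Substitute
$t=\epsilon_m\tau$. The $m$-th image of the new germ then converges in $C^\infty$ to
$\tau\mapsto(0,P(\tau))$.

Thus $W^u(O_1)$ acquires a germ whose $(d+1)$-jet is arbitrarily close to that of
$\gamma$ at $w$. Apply the same argument to $h^{-1}$, the point $O_1$ and the second
connection. It gives such a germ in $W^s(O_2)$. A $C^\infty$-small perturbation in a
fixed small ball about $w$ matches the two jets.

The new orbit follows the first connection, then the orbit of $w$, then the second
connection. It meets each of the three balls exactly once, so the three perturbations
do not interfere. For $K$ pairs of connections, use $K$ points of $\gamma$ on
distinct orbits, and disjoint balls.

\smallskip
\emph{Step 3. Linking.}

Starting from $2^r$ connections, Steps 1 and 2 give one of order $r$. Fix a point
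$a$ on it. Use the linearizing coordinates and the transverse crossings of $X$ and
$Y$. As $i\to\infty$, suitable germs of $h^iX$ and $h^{-i}Y$ converge in $C^\infty$
to those of $W^u(O_1)$ and $W^s(O_2)$ at $a$. The corresponding orbit segments meet a
small ball about $a$ only at their ends. A small perturbation in this ball gives a
contact of order $r$ between $h^kX$ and $Y$, with $k=2i\ge j$.

Now fix $k$, and consider $h'=\psi h$ with $\psi$ supported in $B_2$. No orbit visits
$B_2$ twice. Intersecting $Y$ with the image of a disc bounded by $X$ therefore gives
$\lk(h'^kX,Y)=\lk(\psi h^kX,Y)$.

Near the contact point write $Y$ as $\R\times0\subset\R\times\C$. Then $h^kX$ is the
graph of a function that is $O(t^{r+1})$. Cutting this function off is a $C^r$-small
change, after which the two circles share an arc.

Fix an integer $m>2b_k$. Move the common arc to $z=\epsilon$, and make the circles
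disjoint elsewhere by general position. Alternatively, replace the same arc by
$z=\epsilon\exp(2\pi\sqrt{-1}\,m\vartheta(t))$, where $\vartheta$ goes from $0$ to
$1$ and is constant near the ends. Both changes are $C^\infty$-small when $\epsilon$
is small. The two linking numbers differ by $\pm m$, so one of them exceeds $b_k$ in
absolute value.
\end{proof}

\subsection{Proof of Theorem \ref{t:ex}}
Start with the projection $S^3\times S^1\to S^1$. Take a gradient that is vertical in
a slab $S^3\times I$, and whose descent through the rest of the manifold is $h_0$.
Inside $B_1\times I$ create a standard cancelling pair $p,p'$ of indices $3,2$.
Inside $B_2\times I$ create a cancelling pair $q,q'$ of indices $2,1$. This defines
$f$.

The descending sphere of $p$ meets the ascending circle of $p'$ transversely in one
point. By \eqref{f:flip}, the traces of $p$ and $p'$ on the bottom of the slab
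therefore form a smoothly embedded closed disc $\Delta\subset B_1$. Its boundary $X$
is the trace of $p'$. Dually, the ascending circle $Y$ of $q$ on the top of the slab
bounds a disc in $B_2$. Adding horizontal components over $B_1$ and $B_2$, we arrange
that $X=X_0$ and $Y=Y_0$. Let $\mathcal U$ be a small $C^1$-neighborhood of the
resulting gradient.

For $v\in\mathcal U$, identify the bottom of the slab with its top by a
diffeomorphism near the identity. Choose it so that descent through the slab is the
identity outside $B_1\cup B_2$. We obtain a triple $(h,X,Y)$ that is $C^1$-close to
$(h_0,X_0,Y_0)$, and a disc $\Delta$ as above.

A trajectory leaving $\Delta$ never returns to $B_1$. It follows $h$ until it enters
$B_2$, which happens at most once. Hence, for lifts of $p$ and $q$ to the same slab,
\[
n_k(p,q;v)=\pm\,h^k\Delta\cdot Y=\pm\lk(h^kX,Y),\qquad k\ge1.
\]
Every small perturbation of $h$ is realized by a horizontal component outside the
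slab.

Let $\mathcal U_j$ be the set of $v\in\mathcal U$ such that, for some $k\ge j$, the
circles $h^kX$ and $Y$ are disjoint with $|\lk(h^kX,Y)|>b_k$. This set is open. The
gradients described in the theorem are exactly those of
$\GKS(f)\cap\bigcap_j\mathcal U_j$.

Fix $v\in\mathcal U$. The elements of $\mathcal U$ equal to $v$ on a small closed
neighborhood of the critical points form a Baire space in the $C^\infty$ topology.
Each $\mathcal U_j$ is dense in it by Proposition \ref{p:link}. By the Kupka--Smale
theorem, $\GKS(f)$ is residual in it. So the intersection is residual in this space,
and in particular accumulates at $v$. \qed

\section{Algebraic lemmas}\label{s:alg}

The truncation arguments below are standard for Novikov rings; compare \cite{R}.

\begin{lemm}\label{l:inv}
If $S$ is a square matrix over $\Ox$ with negative entries, then $1+S$ is invertible
over $\Ox$. Its class in $K_1(\Ox)$ is that of its determinant.
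\end{lemm}

\begin{proof}
For negative $\mu\in\Ox$, dominated convergence gives $\|\mu\|_s\to0$ as
$s\to\infty$. So $\sum(-S)^k$ converges in norm for large $s$. In Gaussian
elimination applied to $1+S$, every pivot is $1$ plus a negative element, and hence
is a unit. Thus elementary operations make $1+S$ diagonal.
\end{proof}

\begin{lemm}\label{l:desc}
\begin{enumerate}
\item A chain map of finite free $\Ox$-complexes that becomes a homotopy equivalence
over $\Lxi$ is a homotopy equivalence.
\item The homomorphism $K_1(\Ox)\to K_1(\Lxi)$ is injective.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Take a contraction of the mapping cone over $\Lxi$. Discard from its entries all
terms with $\xi<-c$, obtaining a map $\delta$ over $\Lambda$. For large $c$ we have
$\partial\delta+\delta\partial=1+S$, with $S$ as in Lemma \ref{l:inv}. So the cone
has a null-homotopic automorphism over $\Ox$, and is contractible.

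(2) Let $S\in GL(\Ox)$ be a product of elementary matrices over $\Lxi$. Truncate
their off-diagonal entries in the same way, and let $S'$ be the resulting product.
For large $c$, the matrix $SS'^{-1}-1$ has negative entries in $\Ox$. Since
$\det(SS'^{-1})=1$, Lemma \ref{l:inv} gives $[S]=[SS'^{-1}]=0$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

Item (1) is Theorem \ref{t:dense}. Let $v\in\GKS\gE(\omega)$. A trajectory $\gamma$
contributes to the boundary operator an element $\pm g$ with
$\xi(g)=-|\int_\gamma\omega|+O(1)$. So part (a) of $(\gE)$ shows that $\Nov(v)$ is
defined over $\Ox$.

\subsection{Choice of a triangulation}
Compose the flows of finitely many vector fields spanning $TM$. This gives a family of
diffeomorphisms $\psi_z$, with $z$ in a small closed Euclidean ball $B$, such that
$z\mapsto\psi_z(x)$ is a submersion for every $x\in M$.

Fix a smooth triangulation. By parametric transversality, for almost every $z$ its
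image under $\psi_z$ is transverse to all ascending manifolds. Let $\sigma$ be a
$k$-simplex and $p$ a zero of index $k$. Then
\[
\int_B\ \sum_{y\in\psi_z\sigma\cap D(p,-v)}e^{-sF_p(y)}\,dz
\ \le\ C\int_{D(p,-v)}e^{-sF_p}\,d\!\vol.
\]
Indeed, the manifold $\{(z,x)\in B\times\sigma:\psi_z(x)\in D(p,-v)\}$ has dimension
$\dim B$. Its map to $D(p,-v)$ is uniformly submersive, with fibers of bounded
volume. The inequality follows from the coarea formula for this map and the area
formula for the projection to $B$.

By part (c) of $(\gE)$, the right side is finite for large $s$. So for almost every
$z$ the sums on the left are finite for all $\sigma$ and $p$. An intersection point
$y$ contributes to $[\psi_z\sigma:p]$ an element $\pm g$ with
$\xi(g)=-F_p(y)+O(1)$. Hence for such $z$ all $[\psi_z\sigma:p]$ lie in $\Ox$. The
based complex $\cmm$ is not changed by moving the triangulation.

\subsection{The torsion}
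For this triangulation, the chain map of Theorem \ref{t:S} is defined over $\Ox$. By
Lemma \ref{l:desc}(1) it has a homotopy inverse
\[
\phi:\Nov(v)\to\cmm\otimes_\Lambda\Ox.
\]
By Theorem \ref{t:S}, the image of $\tau(\phi)$ in $K_1(\Lxi)$ is the class of
$\pm g\,\zeta_L(-v)$, for some $g\in G$. Taking determinants shows that $\zeta_L(-v)$
is a unit of $\Ox$, which completes item (2). By Lemma \ref{l:desc}(2), the equality
$\tau(\phi)=[\pm g\,\zeta_L(-v)]$ holds already in $K_1(\Ox)$. This is item (3).
\qed

\end{document}
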